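\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks

\newcommand{\BA}{\mathbb{A}}\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\CF}{\mathcal{F}}\newcommand{\CS}{\mathcal{S}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\speh}{\mathrm{Sp}}
\newcommand{\period}{\mathbf{P}}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-ind}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Linear periods of residual forms]{Linear periods of residual forms on $\GL_{2n}$ via convergent integrals}
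\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chang Yang's inductive formula for the regularized $\GL_n\times\GL_n$-periods of residual automorphic forms on $\GL_{2n}$. One spherical Hecke operator makes the period converge absolutely, and the two sides of the formula are then the limits at $0$ and $\infty$ of a single theta integral. We deduce the classification of the distinguished discrete spectrum for every twist $\mu_s$, correcting the original statement, and we recover the vanishing of the $\GL_p\times\GL_q$-periods for $p\ne q$.
\end{abstract}

\maketitle

\section{Introduction}

Consider reductive groups $G'\subset G$ over a number field $F$ with adele ring $\BA$. A basic question about an automorphic representation of $G(\BA)$ is whether its forms have nonzero integrals over $G'(F)\backslash G'(\BA)$. Outside the cuspidal spectrum these periods often diverge. Jacquet, Lapid and Rogawski \cite{JLR} regularized Galois periods by truncation, and Zydor \cite{Z} did so for every reductive subgroup. Yamana \cite{Ya} computed the Galois periods of residual forms on general linear groups, and Yang \cite{Y} adapted his method to the linear periods of Friedberg and Jacquet \cite{FJ}. Our purpose is to prove Yang's results more simply.

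The proof in \cite{Y}, the only earlier one known to us, first extends Zydor's theory to products of automorphic forms on $G$ and $G'$. It pairs a truncated residual form with a mirabolic Eisenstein series and expands the result in regularized integrals over Levi subgroups. The formula comes from computing the constant terms and exponents of both factors and taking a residue. We replace all of this by three steps.
\begin{enumerate}
\item A Hecke operator of $G'$ kills the constant terms that cause divergence, and multiplies the regularized period by a scalar.
\item We integrate the resulting form against a theta series over $|\det g|=t$. By dominated convergence, the limits as $t\to0$ and $t\to\infty$ are the two sides of the formula.
\item Because the representation is not generic, this function of $t$ satisfies a linear recurrence. Hence the two limits agree.
\end{enumerate}

Several ideas are borrowed. Regularization by a differential or Hecke operator is due to Kudla and Rallis \cite{KR} and Ichino \cite{I}; see also \cite{MV}. The second step is modelled on the Siegel--Weil computation of Tamagawa numbers \cite{W}. Playing a mirabolic series against non-genericity is the idea of \cite{Ya,Y}, and Li \cite{Li} has recently studied the same theta kernel against noncuspidal forms with regular cuspidal data. The local arguments of Sections \ref{sec:local} and \ref{sec:dist} are versions of known ones. They are credited and proved where they occur, and no result of \cite{Y} is used.

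To state the results, put $G_j=\GL_j$ and $G=G_{2n}$. Let $G'=G'_{2n}\cong G_n\times G_n$ be the centralizer of $\diag(1,-1,\dots,1,-1)$. We write its elements as $g=(g_1,g_2)$, with $g_1$ in the odd rows and columns, and set
\[
\mu_s(g)=|\det g_1|^s|\det g_2|^{-s}.
\]
Throughout, $\sigma$ is an irreducible cuspidal automorphic representation of $G_r(\BA)$ whose central character is trivial, and $\speh(\sigma,d)$ is the discrete representation of $G_{dr}(\BA)$ attached to it in \cite{MW1}. For $dr=2n$ and $\varphi\in\speh(\sigma,d)$ let
\[
\period(\varphi,s)=\int^*_{[G']^1}\varphi(g)\mu_s(g)\,dg
\]
be Zydor's regularized integral over the part of $G'(F)\backslash G'(\BA)$ where $|\det g|=1$. The remaining notation and the measures are fixed in Section \ref{sec:notation}.

\begin{thm}\label{thm:1}
Let $2n=dr$ and $\varphi\in\speh(\sigma,d)$. The period $\period(\varphi,s)$ is defined for all but finitely many $s$ and extends to an entire function. It vanishes identically when $r$ is odd. When $r$ is even and $d\geqslant2$, it equals
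\begin{multline}\label{eq:main}
\int_{(P_n^{(r/2)}\times P_{n-1}^{(r/2-1)})(\BA)\backslash(G_n\times G_{n-1})(\BA)}
\int^*_{[G'_{2n-r}]^1}\int_{[N_r]}\\
\varphi_Q(\diag(m,u)g)\,\overline{\psi(u)}\,\mu_{s-1/2}(m)\,\mu_s(g)\,du\,dm\,dg,
\end{multline}
where $Q$ is the standard parabolic subgroup of type $(2n-r,r)$. For $\Re s>1-d/2$ the outer integral converges absolutely, and for factorizable $\varphi$ it is an absolutely convergent product of local integrals. For other $s$ the equality holds by analytic continuation. The linear form $\period(\cdot,s)$ is factorizable for every $s$.
\end{thm}

The formula in \cite{Y} has a factor $rv_Q$, which comes from the measures (Remark \ref{rem:measure}). No half-plane is specified there, but one is needed, since the Euler product contains that of $L(s+d/2,\sigma)$.

\begin{defn}
We call $\speh(\sigma,d)$ \emph{$\mu_s$-distinguished} if $\period(\cdot,s)$ is nonzero on it.
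\end{defn}

\begin{thm}\label{thm:2}
Let $s\in\BC$, and let $j$ be an element of $\{\frac{d-1}2,\frac{d-3}2,\dots,\frac{1-d}2\}$ nearest to $\Re s$. Then $\speh(\sigma,d)$ is $\mu_s$-distinguished if and only if $r$ is even and $\sigma$ is $\mu_{s-j}$-distinguished. In particular, for $0\leqslant\Re s\leqslant\frac12$ the relevant character is $\mu_s$ if $d$ is odd and $\mu_{s-1/2}$ if $d$ is even.
\end{thm}

The criterion printed in \cite{Y} has the two parities exchanged and no condition on $s$. Remark \ref{rem:correction} shows that both corrections are necessary.

\begin{thm}\label{thm:3}
Let $p+q=dr$ with $p>q\geqslant1$, and let $\xi_s(g_1,g_2)=|\det g_1|^{qs}|\det g_2|^{-ps}$. For all but finitely many $s$, the regularized period over $G_p\times G_q$ twisted by $\xi_s$ is defined on $\speh(\sigma,d)$ and is zero.
\end{thm}

Section \ref{sec:notation} contains preliminaries, and Section \ref{sec:reg} constructs the Hecke operator. Sections \ref{sec:cusp} and \ref{sec:local} supply the cuspidal and local inputs. The three theorems are proved in Sections \ref{sec:global}, \ref{sec:dist} and \ref{sec:pq}.

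\section{Notation and preliminaries}\label{sec:notation}

\subsection{Groups and measures}
Let $B_j\supset N_j$ be the upper triangular and upper unipotent subgroups of $G_j$. We embed $G_{j-1}$ in the upper left corner of $G_j$ and put
\[
P_j^{(i)}=\left\{\begin{pmatrix}g&*\\&u\end{pmatrix}: g\in G_{j-i},\ u\in N_i\right\}.
\]
The mirabolic subgroup $P_j=P_j^{(1)}=G_{j-1}\ltimes U_j$ is the stabilizer of $e_j=(0,\dots,0,1)$. A prime denotes intersection with $G'$, so that $G'_{2n-1}=G_n\times G_{n-1}$. We write $B$ and $K$ for the standard Borel and maximal compact subgroups, $\delta_P$ for the modulus character of $P$, $[L]$ for $L(F)\backslash L(\BA)$, and $|g|$ for $|\det g|$. A nontrivial character $\psi$ of $F\backslash\BA$ defines $\psi(u)=\psi(\sum u_{i,i+1})$ on $N_j(\BA)$. For $X\in\BR^j$, let $e^X$ be the diagonal matrix whose entries are the positive real archimedean ideles of norms $e^{X_i}$.

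Choose any Haar measures on the groups $G'_{2i}(\BA)$, and give unipotent groups covolume $1$. The slices $G'(\BA)^t=\{|g|=t\}$ and their quotients $[G']^t$ are measured so that integration over them, followed by $dt/t$, gives $dg$.

For $2n-r\leqslant j\leqslant 2n$ let $R_j=P_{2n}^{(r)}\cap G'_j$. Let $E_j$ be the space of row vectors of length $j$ supported in the positions congruent to $j$ modulo $2$, and let $\nu_j(g)=|\det(g|E_j)|$. Integration in stages along $R_j\subset P'_j\subset G'_j$ gives, for $j>2n-r$,
\begin{equation}\label{eq:stages}
\int_{R_j\backslash G'_j}f(g)\nu_j(g)\,dg=\int_{E_j}\int_{R_{j-1}\backslash G'_{j-1}}f(hg_y)\,dh\,dy,\qquad e_jg_y=y.
\end{equation}
This holds over finite products of local fields, and over $\BA$ if $j\geqslant3$, because the orbit of $e_j$ then has full measure in $E_j$. We give $R_{2n}\backslash G'$ the quotient measure. The case $j=2n$ of \eqref{eq:stages} fixes the measure on $R_{2n-1}\backslash G'_{2n-1}$, which is the outer domain in \eqref{eq:main}.

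\begin{rem}\label{rem:measure}
One can also assemble a measure on $G'(\BA)^1$ from the Iwasawa decomposition along $Q'$. Use a measure on $\mathfrak a_Q^G$ giving length $v_Q$ to the simple root, and on $G'_r(\BA)^1$ the quotient of $dl$ by the measure $d^\times|z|$ on the positive scalars $z$. Since $d^\times|\det z|=r\,d^\times|z|$, the result is $rv_Q$ times our measure. This produces the constant of \cite{Y}.
\end{rem}

\subsection{Constant terms and growth}
In this subsection $G=G_N$ with $N=dr$ of either parity. We let $\pi=\speh(\sigma,d)$ denote the space of smooth vectors, and write $g\varphi$ for a right translate. In all estimates, the implied constant is a continuous seminorm of the automorphic form, once its level is fixed, and is locally uniform in $s$.

Let $Q_k$ be the standard parabolic subgroup of type $(k,N-k)$. We use the following description of constant terms; see \cite{MW1}, \cite[Lemma 2.4]{OS} and \cite[Lemma 6.1]{Ya}. If $r\nmid k$, then $\varphi_{Q_k}=0$. If $k=ir$, then $\varphi\mapsto\varphi_{Q_k}$ is an embedding
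\begin{equation}\label{eq:const}
\pi\hookrightarrow\Ind_{Q_k}^G\bigl((\speh(\sigma,i)\,\widehat\otimes\,\speh(\sigma,d-i))\,\delta_{Q_k}^{-1/2r}\bigr).
\end{equation}
The induction is normalized, and its local components have unique irreducible subrepresentations. In particular, for $z\in\BA^\times$,
\begin{equation}\label{eq:exponent}
\varphi_{Q_k}(\diag(z1_k,1_{N-k})g)=|z|^{\lambda_k}\varphi_{Q_k}(g),\qquad\lambda_k=\tfrac{r-1}{2r}\,k(N-k).
\end{equation}
For $r\nmid k$ we allow $\lambda_k$ to be any real number. For $X\in\BR^N$ let $w_k(X)$ be the gap between the $k$th and $(k+1)$st largest coordinates, and put $\lambda(X)=\sum_k\lambda_kw_k(X)$.

\begin{lem}\label{lem:growth}
Let $\Omega\subset G(\BA)$ be compact and $C>0$. For $X$ decreasing and $g\in e^X\Omega$,
\[
|\varphi(g)|\ll e^{\lambda(X)},\qquad|(\varphi-\varphi_{Q_k})(g)|\ll e^{\lambda(X)-Cw_k(X)}.
\]
\end{lem}

\begin{proof}
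By moderate growth, the first bound holds with some coefficients in place of the $\lambda_k$. For any coefficients, the first bound implies the second, by Fourier expansion along the radical of $Q_k$ and integration by parts \cite[Lemma I.2.10]{MW2}. It therefore holds for $\varphi_{Q_k}$ too. By \eqref{eq:exponent}, estimating $\varphi_{Q_k}$ reduces to the case $w_k(X)=0$. So in the bound for $\varphi_{Q_k}$, and hence in the bound for $\varphi$, the $k$th coefficient may be replaced by $\lambda_k$. Do this for each $k$ in turn.
\end{proof}

\section{Regularization of periods}\label{sec:reg}

\subsection{Zydor's period}
For the moment, let $G'\cong G_p\times G_q$ be the centralizer of a diagonal sign matrix in $G_N$, and let $\chi(g)=|g_1|^{s'}|g_2|^{s''}$ be trivial on the center of $G_N$. Let $\CF$ be the set of parabolic subgroups of $G_N$ containing $B'$. Its maximal proper members are the groups $Q_{a,b}$, where $Q_{a,b}$ stabilizes the span of the first $a$ basis vectors for $G_p$ and the first $b$ for $G_q$. Let $H(g)\in\BR^N$ be the vector of logarithmic norms of the diagonal entries in the decomposition $g\in B'(\BA)K'$.

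We recall the following from \cite[\S3.7, Theorems 3.9 and 4.1]{Z}, for $K$-finite $\varphi\in\pi$ and sufficiently positive $T$. For $P=MU\in\CF$, the truncation $\Lambda^{T,P}\varphi$ is built linearly from the restrictions to $G'(\BA)$ of the constant terms along members of $\CF$ contained in $P$. It decreases rapidly on $[M']$ modulo the center of $M$. With $\tau_P$ the characteristic function of the positive chamber of $P$,
\begin{equation}\label{eq:inversion}
\varphi(g)=\sum_{P\in\CF}\ \sum_{\gamma\in P'(F)\backslash G'(F)}\Lambda^{T,P}\varphi(\gamma g)\,\tau_P(H(\gamma g)-T).
\end{equation}
The regularized period, that is, the constant term in $T$ of $\int_{[G']^1}\Lambda^{T,G}\varphi\cdot\chi$, is
\begin{equation}\label{eq:zydor}
\sum_{P\in\CF}\int^\sharp_{P'(F)\backslash G'(\BA)^1}\Lambda^{T,P}\varphi(g)\,\chi(g)\,\tau_P(H(g)-T)\,dg.
\end{equation}
It transforms by $\chi^{-1}$ under the finite adeles of $G'$. In each term, the center of $M$ contributes the integral of an exponential over a simplicial cone, and $\sharp$ means that this integral is evaluated by analytic continuation. Thus \eqref{eq:zydor} is defined, and holomorphic in $\chi$, wherever the exponents along the edges of the cones are nonzero. The edges correspond to the $Q_{a,b}$ with $r\mid k=a+b$. By \eqref{eq:exponent}, the exponent is
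\begin{multline}\label{eq:edge}
as'+bs''+\lambda_k-a(p-a)-b(q-b)\\
=as'+bs''-\tfrac12(a-b)(p-q-a+b)-\tfrac1{2r}k(N-k).
\end{multline}

\subsection{Balanced forms}
We return to $p=q=n$ and $\chi=\mu_s$. The number \eqref{eq:edge} is negative if $a=b$, and is a nonconstant function of $s$ if $a\neq b$. Hence $\period(\varphi,s)$ is defined for all but finitely many $s$.

Call $P\in\CF$ \emph{unbalanced} if it lies in some $Q_{a,b}$ with $a\ne b$. Call $\varphi\in\pi$ \emph{balanced} if $\varphi_P$ vanishes on $G'(\BA)$ for every unbalanced $P$. For a finite place $v$ and an element $\alpha$ of the spherical Hecke algebra of $G'(F_v)$, put $\hat\alpha(s)=\int\alpha(g)\mu_s(g)^{-1}dg$.

\begin{lem}\label{lem:hecke}
There is such an $\alpha$, with $\hat\alpha\not\equiv0$, for which every form in $\alpha\pi^{K_v}$ is balanced.
\end{lem}

\begin{proof}
The Satake isomorphism identifies the Hecke algebra with the Laurent polynomials symmetric in $X_1,\dots,X_n$ and in $Y_1,\dots,Y_n$. Let $P\subset Q_{a,b}=MU$. As a function of $g_v$, the constant term $\varphi_P(g)$ lives on $U'(F_v)\backslash G'(F_v)/K'_v$. On such functions the Hecke algebra acts through its inclusion in the Hecke algebra of $M'(F_v)$. There the monomial $X_1\cdots X_aY_1\cdots Y_b$ is a constant times a central translation. By \eqref{eq:exponent}, it acts on $\varphi_P$ by a scalar $c_{a,b}$ independent of $\varphi$ and $P$. Take
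\[
\alpha=\prod_{I,J\subset\{1,\dots,n\},\ |I|\ne|J|}\Bigl(\prod_{i\in I}X_i\prod_{j\in J}Y_j-c_{|I|,|J|}\Bigr).
\]
This polynomial is symmetric, and for each unbalanced $P$ one of its factors kills $\varphi_P$. At the Satake parameter of $\mu_s^{-1}$, the monomial indexed by $(I,J)$ is a nonzero multiple of $q_v^{(|I|-|J|)s}$. So no factor vanishes identically in $s$.
\end{proof}

Write $H(g)=(x,y)\in\BR^n\times\BR^n$ and $\Delta_j=y_j-y_{j+1}$. Fix a large $c$, and define the Siegel set $\FS\subset G'(\BA)$ by
\begin{equation}\label{eq:siegel}
x_j-x_{j+1}\geqslant-c,\qquad\Delta_j\geqslant-c\qquad(1\leqslant j<n).
\end{equation}
Then $G'(\BA)=G'(F)\FS$, and $H$ carries the measure on $B'(F)\backslash\FS$ to a multiple of $\delta_{B'}\,dx\,dy$. Put $j_0=n-r/2$. If $r$ is odd, the condition $j\ne j_0$ below is vacuous.

\begin{lem}\label{lem:decay}
If $\varphi$ is balanced and $C>0$, then for $g\in\FS$,
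\[
|\varphi\mu_s\delta_{B'}^{-1}(g)|\ll\exp\Bigl(-C\|x-y\|-\sum_jj\Delta_j-\sum_{j\ne j_0}\Delta_j\Bigr).
\]
\end{lem}

\begin{proof}
After a bounded change of $X=(x,y)$, we may assume that $x$ and $y$ are decreasing and that $g\in e^X\Omega$, with $\Omega\subset G'(\BA)$ a fixed compact set. Merge $x$ and $y$ into one decreasing list, and apply Lemma \ref{lem:growth} after conjugating by the corresponding permutation. If the first $k$ entries of the list are $x_1,\dots,x_a,y_1,\dots,y_b$, then $Q_k$ becomes $Q_{a,b}$. When $a\neq b$, its constant term vanishes at $g$, so we gain any power of $e^{-w_k(X)}$. Every cut in the list separating $x_i$ from $y_i$ has $a\ne b$. Therefore
\[
|\varphi(g)|\ll e^{\lambda(X)-C\|x-y\|}\quad\text{for every }C.
\]
The functions $\lambda$, $\log|\mu_s|$ and $\log\delta_{B'}$ are Lipschitz in $X$, so it is enough to evaluate them at $(y,y)$. There
\[
e^\lambda|\mu_s|\delta_{B'}^{-1}=\exp\Bigl(-\sum_jc_j\Delta_j\Bigr),\qquad c_j=2j(n-j)-\lambda_{2j}.
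\]
If $r\mid2j$, then $c_j=j\cdot(2n-2j)/r$. This equals $j$ for $j=j_0$ and is at least $2j$ otherwise. If $r\nmid2j$, we choose $\lambda_{2j}$ so that $c_j=2j$.
\end{proof}

\begin{prop}\label{prop:reg}
For balanced $\varphi$, the period $\period(\varphi,s)$ is the absolutely convergent integral of $\varphi\mu_s$ over $[G']^1$. For $\varphi\in\pi^{K_v}$ and $\alpha$ as in Lemma \ref{lem:hecke},
\begin{equation}\label{eq:reg}
\hat\alpha(s)\,\period(\varphi,s)=\int_{[G']^1}\alpha\varphi(g)\,\mu_s(g)\,dg.
\end{equation}
\end{prop}

\begin{proof}
If $\varphi$ is balanced, the unbalanced $P$ contribute nothing to \eqref{eq:inversion} and \eqref{eq:zydor}. For the other $P$, the exponents \eqref{eq:edge} are negative, so the $\sharp$-integrals converge absolutely. Integrating \eqref{eq:inversion} gives the first assertion. The second follows by equivariance.
\end{proof}

Truncation will not be used again. By Lemma \ref{lem:decay}, the right side of \eqref{eq:reg} is entire in $s$ and continuous in $\varphi$. So \eqref{eq:reg} extends $\period$ to a meromorphic family of continuous linear forms on all smooth vectors, and Proposition \ref{prop:reg} remains valid. These forms transform by $\mu_s^{-1}$ under $G'(\BA)$. If the family is entire, Cauchy's formula shows that it is continuous in $\varphi$ at every $s$, locally uniformly. Finally, the permutation matrix $w_0$ exchanging the two factors of $G'$ preserves balanced forms and inverts $\mu_s$, whence
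\begin{equation}\label{eq:symmetry}
\period(w_0\varphi,s)=\period(\varphi,-s).
\end{equation}

\section{Global linear periods: Cusp forms}\label{sec:cusp}

Let $r$ be even. For $f\in\sigma$, with Whittaker function $W_f$, and $\Phi\in\CS(\BA^{r/2})$, put
\[
Z(f,\Phi;s_1,s)=\int_{[G'_r]}f(l)\,|l|^{s_1}\mu_{s-1/2}(l)\sum_{\xi\in F^{r/2}\smallsetminus0}\Phi(\xi l_2)\,dl.
\]
This is the integral of Bump and Friedberg \cite{BF}; we quote its properties from \cite[\S\S3.2, 4.1, 4.2]{M2}. For $\Re s_1>1/2$ it converges absolutely, is entire in $s$, and is continuous in $(f,\Phi)$. It continues meromorphically in $s_1$, with at most a simple pole at $1/2$, where the residue is a nonzero constant times $\hat\Phi(0)\period(f,s)$. Here $\hat\Phi(0)=\int\Phi$. For $\Re s_1$ large,
\begin{equation}\label{eq:BF}
Z(f,\Phi;s_1,s)=\int_{N'_r(\BA)\backslash G'_r(\BA)}W_f(l)\,\Phi(e_{r/2}l_2)\,|l|^{s_1}\mu_{s-1/2}(l)\,dl,
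\end{equation}
and the unramified local factors are $L(s_1+s,\sigma_v)L(2s_1,\sigma_v,\Lambda^2)$.

Write $l=zak$, with $z$ central and $a=\diag(a_1\cdots a_{r-1},\dots,a_{r-1},1)$. The factor multiplying $W_f(ak)$ in \eqref{eq:BF} that depends on $a$ is
\begin{equation}\label{eq:weight}
|a|^{s_1}\mu_{s-1/2}(a)\delta_{B'_r}^{-1}(a)=\delta_{B_r}^{-1/2}(a)\prod_i|a_i|^{t_i},\qquad
t_i=\begin{cases}is_1+s,&i\text{ odd},\\ is_1,&i\text{ even}.\end{cases}
\end{equation}
Below, $S$ is a finite set of places containing the archimedean ones.

\begin{lem}\label{lem:conv}
Let $j<r$ and set $a_i=1$ for $i>j$. The integral of $W_f(a)\delta_{B_r}^{-1/2}(a)\prod|a_i|^{t_i}$ converges absolutely over $(\BA^\times)^j$ if $2\Re t_i>i+1$ for all $i$, and over $(F_S^\times)^j$ if $2\Re t_i>i$ for all $i$. It is bounded by a continuous seminorm of $f$, locally uniformly in the $t_i$.
\end{lem}

\begin{proof}
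For $u>1$, the integral of $|W_f(ak)|^2\delta_{B_r}^{-1}(a)\prod|a_i|^{iu}$ over all $a$ and the maximal compact subgroup of $G_r(\BA)$ is finite. Indeed, it is the unfolding of the integral of $|f|^2$ against a convergent Eisenstein series \cite[\S4]{JS2}. By Sobolev's inequality, the same integral restricted to $k=1$ and to either of our ranges of $a$ is at most the square of a continuous seminorm of $f$.

Equivariance under the simple root groups gives $|W_f(a)|\ll|W_{Df}(a)|\prod\phi(a_i)$. Here $\phi$ is a function on $\BA$, compactly supported at the finite places and with any prescribed polynomial decay at infinity, and $D$ is in the enveloping algebra. By Cauchy--Schwarz, it remains to consider the Tate integrals $\int\phi(a)^2|a|^{2\Re t_i-iu}d^\times a$. They converge for $u$ close to $1$.
\end{proof}

For $s_1=d/2$ with $d\geqslant2$, the two conditions become $\Re s>1-d/2$ and $\Re s>(1-d)/2$. In particular, if $\Re s>1-d/2$, then \eqref{eq:BF} holds at $s_1=d/2$ by analytic continuation in $s_1$.

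\section{Local linear periods}\label{sec:local}

In this section all groups are taken over a $p$-adic field with uniformizer $\varpi$. Let $N=p+q$ with $p\geqslant q\geqslant1$. Let $G'$ centralize $\diag(\epsilon_1,\dots,\epsilon_N)$, where the signs are $p-q$ ones followed by $q$ pairs $(1,-1)$. Put $\varpi_j=\diag(\varpi1_j,1_{N-j})$. The next lemma is the derivative argument of Kable \cite{K} and Matringe \cite{M1}, which is also used in \cite{Y}.

\begin{lem}\label{lem:local}
Let $\tau$ be an irreducible smooth representation of $G_N$, not generic if $p=q$. There is a finite set $\Sigma\subset\BC$ with the following property. Let $\BK\supset\BC$ be a field and $\eta\colon G'\to\BK^\times$ a smooth character with $\eta(\varpi_j)\notin\Sigma$ for $1\leqslant j<N$. Then every $(P'_N,\eta)$-equivariant linear map $\tau\to\BK$ is zero.
\end{lem}

\begin{proof}
Put $V_N=\tau$ and $V_{j-1}=(V_j)_{U_j,\psi}$. By \cite[\S3.2]{BZ} there are exact sequences of $P_j$-modules
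\[
0\to\cind_{P_{j-1}U_j}^{P_j}(V_{j-1}\otimes\psi)\to V_j\to(V_j)_{U_j}\to0.
\]
The last term is a quotient of the Jacquet module of $\tau$ along $Q_{j-1}$. That module has finite length, so it is killed by a nonzero complex polynomial in the central element $\varpi_{j-1}$.

Suppose that $\ell\colon V_j\to\BK$ is nonzero and $(P'_j,\eta\omega_j)$-equivariant, where $j\geqslant2$ and $\omega_j$ is a positive character depending only on $j$, with $\omega_N=1$. If $\ell$ factors through the last term, then $\eta\omega_j(\varpi_{j-1})$ is a root of the polynomial. We choose $\Sigma$ to exclude this.

So $\ell$ is nonzero on the first term. That term consists of compactly supported sections over the nonzero row vectors $y$ of length $j-1$, and a column $x\in U_j$ acts by $\psi(yx)$. As $\ell$ is $U'_j$-invariant, it factors through restriction to those $y$ supported in the positions $i$ with $\epsilon_i\ne\epsilon_j$. For $j\leqslant p-q+1$ there are no such $y$. For larger $j$ they form the single orbit $P'_{j-1}\backslash G'_{j-1}$, and Frobenius reciprocity gives a nonzero map of the same kind on $V_{j-1}$.

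Descending from $j=N$, we reach a contradiction at $j=p-q+1$ if $p>q$. If $p=q$ we obtain $V_1\ne0$, which means that $\tau$ is generic.
\end{proof}

\section{Global linear periods: Residual forms}\label{sec:global}

Theorem \ref{thm:1} is proved by induction on $d$, leaving factorization to the end. For $d=1$ the period converges and is entire. Let $d\geqslant2$ and $\Phi\in\CS(\BA^n)$.

If $r$ is even, then by \eqref{eq:const} and the induction hypothesis,
\[
f_g(l)=|l|^{(d-1)(r-1)/2}\,\period\bigl(\varphi_Q(\diag(\cdot,l)g),s-\tfrac12\bigr)
\]
is an element of $\sigma$, continuous in $(g,\varphi)$ and entire in $s$. (The twist by a power of the determinant in the first block is trivial on $[G'_{2n-r}]^1$.) The two inner integrals in \eqref{eq:main} give $\Theta(g,\varphi)\mu_s(g)$, where $\Theta(g,\varphi)=W_{f_g}(1)$. Write $Q=MU$, and normalize $dk$ so that $dg=\delta_{Q'}^{-1}\,du\,dm\,dl\,dk$ for $g=u\diag(m,l)k$. Put
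\[
J(\varphi,\Phi,s)=\int_{K'}Z(f_k,\Phi_k;\tfrac d2,s)\,dk,\qquad\Phi_k(\xi)=\Phi((0,\xi)k_2).
\]
This is an entire function of $s$. If $r$ is odd, put $J=0$.

\subsection{A theta integral}
For balanced $\varphi$, fixed $s$ and $t>0$, define
\[
A(t)=\int_{[G']^t}\varphi(g)\mu_s(g)\theta(g)\,dg,\qquad\theta(g)=|g_2|\sum_{\xi\in F^n\smallsetminus0}\Phi(\xi g_2).
\]

\begin{prop}\label{prop:limits}
The integral converges absolutely, and
\[
\lim_{t\to0}A(t)=\hat\Phi(0)\period(\varphi,s),\qquad\lim_{t\to\infty}A(t)=J(\varphi,\Phi,s).
\]
\end{prop}

\begin{proof}
Write $y^+=\max(y,0)$. For $0\leqslant\phi\in\CS(\BA)$, the sum $e^y\sum_{\xi\in F}\phi(\xi e^y)$ is $O(e^{y^+})$, and without the term $\xi=0$ it is $O(e^{-Cy^+})$ for every $C$. The translates of $\Phi$ by a compact set are dominated by a product of such functions $\phi$. Some coordinate of $\xi$ is nonzero, and $y_i\geqslant y_n-nc$ on $\FS$. Hence
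\begin{equation}\label{eq:theta}
|\theta(g)|\ll\exp\Bigl(\sum_iy_i^+-(n+1)y_n^+\Bigr),\qquad g\in\FS.
\end{equation}
Let $\mathcal E$ stand for any quantity that is $O(1+\|x-y\|)$; Lemma \ref{lem:decay} absorbs such errors. The mean of the $y_i$ is $\bar y=\frac1{2n}\log|g|+\mathcal E$.

\emph{Small $t$.} If $|g|\leqslant1$, then
$y_i\leqslant y_i-\bar y+\mathcal E\leqslant\sum_{j\geqslant i}(1-j/n)\Delta_j+\mathcal E$.
So $\sum y_i^+\leqslant\sum(j-1/n)\Delta_j+\mathcal E$, and Lemma \ref{lem:decay} gives
\[
|\varphi\mu_s\theta\delta_{B'}^{-1}(g)|\ll\exp\Bigl(-\|x-y\|-\frac1n\sum_j\Delta_j\Bigr).
\]
This bound is integrable on each slice and invariant under the center. Write $g=z_tg'$, with $z_t$ the positive scalar matrix with $|z_t|=t$. By Poisson summation $\theta(z_tg')\to\hat\Phi(0)$ as $t\to0$. Dominated convergence gives the first limit.

\emph{Large $t$.} If $|g|\geqslant1$, then $y_1^+=(y_1-y_n)+y_n+\mathcal E$, while $y_i^+\leqslant(y_i-y_n)+y_n^++\mathcal E$ for $i>1$. Since $\sum(y_i-y_n)=\sum j\Delta_j$, the exponent in \eqref{eq:theta} is at most $\sum j\Delta_j-|y_n|+\mathcal E$. Therefore
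\begin{equation}\label{eq:dom}
|\varphi\mu_s\theta\delta_{B'}^{-1}(g)|\ll\exp\Bigl(-\|x-y\|-|y_n|-\sum_{j\ne j_0}\Delta_j\Bigr).
\end{equation}
If $r$ is odd, every $\Delta_j$ occurs here, and $\log t$ is a linear combination of the coordinates $x-y$, $y_n$, $\Delta_j$. Thus $A(t)\ll t^{-\varepsilon}$ for some $\varepsilon>0$, as required.

Let $r$ be even. Then $x-y$, $y_n$ and the $\Delta_j$ with $j\ne j_0$ are coordinates on each slice, so \eqref{eq:dom} is integrable. These coordinates are unchanged by left translation by $b_t=\diag(z1_{2n-r},1_r)$, where $z>0$ and $|b_t|=t$. Define $\FS_Q$ by omitting $j=j_0$ from \eqref{eq:siegel}. Put
\begin{align*}
\kappa(g)&=1/\#\{\gamma\in B'(F)\backslash G'(F):\gamma g\in\FS\}&&\text{on }\FS,\\
\kappa_Q(g)&=1/\#\{\gamma\in B'(F)\backslash Q'(F):\gamma g\in\FS_Q\}&&\text{on }\FS_Q,
\end{align*}
and extend both by zero. By reduction theory \cite{Go}, these sets are finite. Moreover, if $g,\gamma g\in\FS$ and the two omitted roots are large enough at $g$, then $\gamma\in Q'(F)$. Hence $\kappa(ub_tg)=\kappa_Q(g)$ for fixed $g$, all $u\in U'(\BA)$ and large $t$. Now
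\[
A(t)=\int_{K'}\int_h\int_{[U']}(\kappa\varphi\mu_s\theta)(ub_thk)\,t^{-r/2}\delta_{Q'}^{-1}(h)\,du\,dh\,dk,
\]
where $h=\diag(m,l)$ runs over $(B'\cap M)(F)\backslash M'(\BA)$ with $|h|=1$. By \eqref{eq:dom}, the integrand has an integrable majorant independent of $t$. As $t\to\infty$,
\begin{align*}
t^{-(r-1)/2}\varphi(ub_thk)&\to\varphi_Q(hk),\\
t^{-1/2}\theta(ub_thk)&\to|m_2||l_2|\sum_{\xi\in F^{r/2}\smallsetminus0}\Phi_k(\xi l_2).
\end{align*}
The first limit follows from Lemma \ref{lem:growth} and \eqref{eq:exponent}. The second holds because only the vectors whose first $j_0$ coordinates vanish survive. The powers of $t$ cancel and $\mu_s(b_t)=1$, so dominated convergence applies.

In the limit, $\kappa_Q$ turns the integral over $h$ into one modulo $M'(F)$. Its integrand is invariant under the $b_t$, so the condition $|h|=1$ may be replaced by $|m|=1$. Then $|m_2|=\mu_{-1/2}(m)$ and $\delta_{Q'}^{-1}(h)=|l|^{(d-1)r/2}$. The limit of $A(t)$ is therefore
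\begin{multline*}
\int_{K'}\int_{[G'_r]}\Bigl(\int_{[G'_{2n-r}]^1}\varphi_Q(\diag(m,l)k)\,\mu_{s-1/2}(m)\,dm\Bigr)\\
\times|l|^{(d-1)r/2}\mu_s(l)\,|l_2|\sum_{\xi\ne0}\Phi_k(\xi l_2)\,dl\,dk.
\end{multline*}
The form $m\mapsto\varphi_Q(\diag(m,l)k)$ is balanced, by transitivity of constant terms. So the inner integral is its regularized period. Since $\mu_s(l)|l_2|=\mu_{s-1/2}(l)|l|^{1/2}$, the whole expression is $J(\varphi,\Phi,s)$.
\end{proof}

\begin{lem}\label{lem:equal}
Let $v'\ne v$ be finite places, with $\sigma$ unramified at $v'$. If $\varphi\in\alpha\pi^{K_v}$ and $\Phi=\Phi_{v'}\otimes\Phi^{v'}$ with $\Phi_{v'}(0)=0$, then the two limits in Proposition \ref{prop:limits} are equal.
\end{lem}

\begin{proof}
The unitary representation $\pi_{v'}$ has two Satake parameters with ratio $q_{v'}^{d-1}$. It is therefore not generic: a generic one has all its parameters strictly between $q_{v'}^{-1/2}$ and $q_{v'}^{1/2}$ in absolute value \cite[Corollary 2.5]{JS2}.

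Let $D$ act on functions of $t>0$ by $(DA)(t)=A(t/q_{v'})$. We claim that a nonzero polynomial in $D$ kills $A$. By linearity we may assume $\varphi=\varphi_{v'}\otimes\varphi^{v'}$. If the claim fails, $A$ remains nonzero after extension of scalars from $\BC[D]$ to the field $\BK=\BC(D)$. So some $\BC[D]$-linear map $\ell$ from functions to $\BK$ has $\ell(A)\ne0$.

The space $\alpha\pi^{K_v}$ is stable under $G(F_{v'})$, so $\ell(A)$ is a bilinear function of $\varphi_{v'}\in\pi_{v'}$ and
\[
\Phi_{v'}\in C_c^\infty(F_{v'}^n\smallsetminus0)=\cind_{P'_{2n}}^{G'}\mathbf 1.
\]
Translating both by $g\in G'(F_{v'})$ replaces $A(t)$ by $\mu_s(g)^{-1}|g_2|^{-1}A(t|g|)$. Frobenius reciprocity now gives a nonzero $(P'_{2n},\eta)$-equivariant map $\pi_{v'}\to\BK$ with $\eta(\varpi_j)\in\BC^\times D^j$. These values are not in $\BC$, which contradicts Lemma \ref{lem:local}.

Thus the sequence $A(q_{v'}^k)$, $k\in\BZ$, satisfies a linear recurrence and is an exponential polynomial in $k$. Having finite limits at both ends, it is constant.
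\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
Given $\varphi\in\pi$, choose $v$ with $\varphi\in\pi^{K_v}$. For $\Phi$ as in Lemma \ref{lem:equal}, we have proved
\begin{equation}\label{eq:key}
\hat\alpha(s)\hat\Phi(0)\period(\varphi,s)=J(\alpha\varphi,\Phi,s).
\end{equation}
This settles the case of odd $r$.

Let $r$ be even and $\Re s>1-d/2$. Define characters of $G'_j$ by $\chi_{2n}=\mu_s\nu_{2n}$ and $\chi_{j-1}=\chi_j/\nu_j$, and put
\[
\beta_j(\varphi)=\int_{R_j(\BA)\backslash G'_j(\BA)}\Theta(g,\varphi)\chi_j(g)\,dg\qquad(2n-r\leqslant j<2n).
\]
Then $\beta=\beta_{2n-1}$ is the integral \eqref{eq:main}. On the torus of $G_{j-1}$ we have $\delta_{B'_j}=\nu_j\delta_{B'_{j-1}}$, so $\chi_j\delta_{B'_j}^{-1}$ is the restriction of $\chi_{2n}\delta_{B'}^{-1}$. In Iwasawa coordinates, $\beta_j(\varphi)$ is therefore a positive multiple of
\begin{equation}\label{eq:iwasawa}
\int_{K\cap G'_j}\int W_{f_k}(a)\,\delta_{B_r}^{-1/2}(a)\prod_{i\leqslant j-2n+r}|a_i|^{t_i}\,d^\times a\,dk,
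\end{equation}
with $t_i$ as in \eqref{eq:weight} for $s_1=d/2$, and the remaining $a_i$ equal to $1$. By Lemma \ref{lem:conv}, $\beta_j$ converges absolutely and is continuous in $\varphi$. By \eqref{eq:BF} and \eqref{eq:stages},
\begin{align*}
J(\varphi,\Phi,s)&=\int_{R_{2n}(\BA)\backslash G'(\BA)}\Theta(g,\varphi)\mu_s(g)\Phi(e_ng_2)|g_2|\,dg\\
&=\int_{\BA^n}b_\varphi(y)\Phi(y)\,dy,
\end{align*}
where $b_\varphi(e_ng_2)=\mu_s(g)\beta(g\varphi)$.

The function $b_\varphi$ is invariant under $K'_v$ and under scalars. Together these act transitively on $F_v^n\smallsetminus0$, so $b_\varphi$ is invariant under $G'(F_v)$. It follows that $b_{\alpha\varphi}=\hat\alpha(s)b_\varphi$. We may thus cancel $\hat\alpha(s)$ in \eqref{eq:key}, and obtain an identity of meromorphic functions
\begin{equation}\label{eq:final}
\hat\Phi(0)\period(\varphi,s)=J(\varphi,\Phi,s).
\end{equation}
Hence $\period(\varphi,s)$ is entire. For $\Re s>1-d/2$, varying $\Phi$ shows that $\mu_s(g)\beta(g\varphi)=\period(\varphi,s)$ for almost all $g$. By continuity this holds at $g=1$, which is the asserted formula.

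It remains to prove factorization. A linear form $\ell$ on $\bigotimes'\pi_v$ is factorizable exactly when
\[
\ell(x\otimes y)\,\ell(x'\otimes y')=\ell(x\otimes y')\,\ell(x'\otimes y)
\]
for every splitting $\pi_v\otimes\pi^v$. These identities survive analytic continuation and passage to a residue at a simple pole. For $d=1$ they hold for \eqref{eq:BF} with factorizable $\Phi$, by uniqueness of Whittaker models, and hence for $\period$. For $d\geqslant2$, the map \eqref{eq:const} is a product of local maps, by uniqueness of the local subrepresentations. So $\Theta$ is factorizable by induction, and the absolutely convergent integral $\beta$ is an Euler product. The identities then hold for $\period(\cdot,s)$ in a half-plane, and so everywhere. \qed

\section{The distinguished discrete spectrum}\label{sec:dist}

The descent in the next proof goes back to Jacquet and Shalika; compare \cite[\S3.3]{M2}, \cite{Ya} and \cite{Y}.

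\begin{lem}\label{lem:step}
Let $r$ be even, $d\geqslant2$ and $\Re s\geqslant0$. Then $\speh(\sigma,d)$ is $\mu_s$-distinguished if and only if $\speh(\sigma,d-1)$ is $\mu_{s-1/2}$-distinguished.
\end{lem}

\begin{proof}
If the smaller period vanishes, so does every $f_g$, and $\period(\cdot,s)=0$ by \eqref{eq:final}. Suppose it does not vanish. By \eqref{eq:const} and irreducibility, the restrictions $\varphi_Q|_M$ are dense in the inducing representation. So $\Theta(1,\varphi_0)\ne0$ for some $\varphi_0$.

Choose $S$ so that $\varphi_0$, $\sigma$ and $\psi$ are unramified outside $S$, and let $\varphi\in\pi^{K^S}$. Let $\beta_{j,S}$ be the integral $\beta_j$ taken over $F_S$. By \eqref{eq:iwasawa} and Lemma \ref{lem:conv}, it is absolutely convergent, continuous in $\varphi$ and holomorphic for $\Re s>(1-d)/2$. In \eqref{eq:iwasawa} for $j=2n-1$, a place $v\notin S$ contributes
\[
L(s+d/2,\sigma_v)\,L(d,\sigma_v,\Lambda^2)\,(1-q_v^{-n}),
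\]
which is the unramified factor of \eqref{eq:BF} with the integral over the center removed. For $\Re s$ large, the product of these nonzero factors converges absolutely. Hence, for a constant $c_S\ne0$,
\[
\period(\varphi,s)=c_S\,L^S(s+d/2,\sigma)\,\beta_{2n-1,S}(\varphi),\qquad\Re s>(1-d)/2.
\]
The function $L^S(\cdot,\sigma)$ is entire \cite{GJ} and has no zero with real part at least $1$ \cite{JS1,JS2}. So it suffices to show that $\beta_{2n-1,S}\ne0$ on $\pi^{K^S}$.

Suppose that $\beta_{j,S}=0$ for some $j>2n-r$. Let $u(x)\in U_{j+1}(F_S)$ have column $x$. For $g\in G'_j(F_S)$ we have $\Theta(gu(x),\varphi)=\psi(e_jgx)\Theta(g,\varphi)$, so \eqref{eq:stages} gives
\[
0=\beta_{j,S}(u(x)\varphi)=\int_{E_j(F_S)}\psi(yx)\,(\chi_j/\nu_j)(g_y)\,\beta_{j-1,S}(g_y\varphi)\,dy.
\]
This is the Fourier transform of an integrable function that is continuous near $y=e_j$. Hence $\beta_{j-1,S}=0$. If $\beta_{2n-1,S}$ were zero, we would reach $j=2n-r$ and obtain $\Theta(1,\varphi_0)=0$, a contradiction.
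\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Theorem \ref{thm:1} we may assume that $r$ is even, and the case $d=1$ is trivial. For $d\geqslant2$, \eqref{eq:symmetry} allows us to replace $(s,j)$ by $(-s,-j)$. So assume $\Re s\geqslant0$ and $j\geqslant0$. Then $j-\frac12$ is an element of $\{\frac{d-2}2,\dots,\frac{2-d}2\}$ nearest to $\Re s-\frac12$. Lemma \ref{lem:step} and induction finish the proof.
\end{proof}

\begin{rem}\label{rem:correction}
By \cite{FJ}, $\sigma$ is $\mu_s$-distinguished exactly when $L^S(\cdot,\sigma,\Lambda^2)$ has a pole at $1$ and the complete $L$-value $L(\frac12+s,\sigma)$ is nonzero. Let $\sigma$ come from the cusp form of weight $18$ and level $1$, whose root number is $-1$. It is distinguished for $s=\pm\frac12,\pm1$ but not for $s=0$. So a criterion using $\mu_{s-1/2}$ for odd $d$ fails at $d=1$, $s=0$. A criterion using $\mu_{s-1/2}$ for even $d$ and all $s$ would make $\speh(\sigma,2)$ distinguished at $s=-\frac12$ but not at $s=\frac12$, contrary to \eqref{eq:symmetry}.
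\end{rem}

\section{Vanishing of periods for unequal blocks}\label{sec:pq}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Conjugate $G_p\times G_q$ into the position used in Section \ref{sec:local}. For $\chi=\xi_s$, the coefficient of $s$ in \eqref{eq:edge} is $qa-pb$. If it vanishes, then $(a,b)=c(p,q)$ with $0<c<1$, and \eqref{eq:edge} equals
\[
-\tfrac12c(1-c)(p-q)^2-\tfrac1{2r}k(N-k)<0.
\]
So the period is defined and holomorphic outside a finite set of $s$.

Fix a finite place. If the first $j$ signs comprise $a$ ones and $b$ minus ones, then $\xi_s(\varpi_j)=|\varpi|^{(qa-pb)s}$. For $1\leqslant j<N$, either $b=0<a$, or $a\geqslant b+p-q$ and $b<q$. In both cases $qa-pb>0$. By Lemma \ref{lem:local} with $\BK=\BC$ and $\eta=\xi_s^{-1}$, the period vanishes outside a countable set of $s$. It therefore vanishes wherever it is defined.
\end{proof}

\end{document}
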